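\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\II}{{\mathcal{I}}}
\newcommand{\mm}{{\mathfrak{m}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\smallskip\noindent{\it Proof.} }{$\Box$\par\smallskip}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\/ {\csname the#1\endcsname}\hspace{0.5em}}
\makeatother
\numberwithin{equation}{section}

\title{\bf FUJITA'S VERY AMPLENESS PROBLEM AND THE MULTIPLICITY OF GORENSTEIN SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a normal Gorenstein complex projective variety and let $A$ be an ample Cartier divisor on $X$. We study the least $m$ for which $K_X+mA$ is very ample. If $X$ is a surface whose points have multiplicity at most $e$, where $e\geq 8$, then
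$$
m>\frac e4+\frac1{A^2}
$$
suffices, whatever the singularities are. When $A^2\geq5$ this is the best possible bound for every such $e$: for each $m\geq2$ there is a rational surface with a single simple elliptic point, of multiplicity $4m$, on which $K_X+mA$ is not very ample. For each $m$ the same failure occurs on a Gorenstein threefold whose only singularity is an isolated cyclic quotient point. Thus Fujita's very ampleness conjecture is false for log canonical surfaces and for canonical threefolds, and no bound depending only on the dimension can replace it.
\end{abstract}

\tableofcontents

\section{The problem and the basic idea}

Let $X$ be a complex projective variety of dimension $d$ and let $A$ be an ample Cartier divisor on $X$. For smooth $X$, Fujita conjectured in \cite{Fu} that $K_X+mA$ is base point free for $m\geq d+1$ and that
\begin{equation}\label{Fujita}
K_X+mA \text{ is very ample for } m\geq d+2 .
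\end{equation}
Minimal and canonical models are singular, so the conjecture is also posed for varieties with mild singularities, see for instance \cite{Pa}. We take $X$ normal and Gorenstein, so that $K_X+mA$ is a Cartier divisor. We ask whether \eqref{Fujita} remains true and, if it does not, what the correct bound is.

\vspace{0.2cm}
\noindent
{\bf 1.1. What is known.} For smooth surfaces both parts of the conjecture are due to Reider, \cite{Re}. A proof of the freeness part for smooth varieties of all dimensions has recently been announced in \cite{O}. On surfaces, singularities do no harm to freeness: see \cite{KM} for normal surfaces and \cite{Fn} for semi-log canonical ones.

Several results point in the same direction for very ampleness. The statement \eqref{Fujita} holds for surfaces with rational double points, see \cite{Sa}, \cite{LaT}, and for Gorenstein toric varieties, \cite{Pa}. On a Gorenstein stable surface it holds for $A=K_X$, by a recent theorem of Liu and Rollenske, \cite{LR2}, which improves \cite{LR1}.

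For arbitrary normal surfaces there are theorems of Reider type by Sakai \cite{Sa}, Langer \cite{Lan}, Enokizono \cite{En}, and Larsen and Tenie \cite{LaT}. Their criteria for separating tangent vectors involve constants attached to the singularities. One would like to know whether such a dependence is really needed, and which invariant governs it.

\vspace{0.2cm}
\noindent
{\bf 1.2. Extensions and curves with many branches.} A tangent vector which is not separated gives a nonzero class in $H^1$ of a line bundle on a resolution of $X$. We read this class as an extension and apply Bogomolov's instability theorem. The outcome depends on a local constant. A short argument with the Gorenstein property shows that, at a point of multiplicity at least $3$, the constant can be taken to be the multiplicity.

The same calculation tells us where to look for examples. Suppose that a rational curve has $k$ smooth branches with linearly independent tangents at a singular point of $X$. A very ample line bundle must have degree at least $2k-1$ on this curve. We arrange for the canonical degree of the curve to be $\frac32k-2$ and for its $A$-degree to be $1$. Then $m$ has to exceed $\frac k2$.

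\vspace{0.2cm}
\noindent
{\bf 1.3. Main results.} The first result makes no assumption on the type of the singularities.

\begin{thm}\label{th:bound}
Let $X$ be a normal Gorenstein projective surface and let $A$ be an ample Cartier divisor on $X$. Let $e\geq8$ be an integer such that all points of $X$ have multiplicity at most $e$. Then $K_X+mA$ is very ample for every integer
$$
m>\frac e4+\frac1{A^2}.
$$
\end{thm}

The dependence on $e$ cannot be removed, even for log canonical surfaces.

\begin{thm}\label{th:surface}
For every integer $m\geq2$ there is a normal Gorenstein projective rational surface $X$ with the following properties.

1) $X$ has exactly one singular point. It is simple elliptic, hence log canonical, and has multiplicity $4m$.

2) For every integer $t\geq1$ there is an ample Cartier divisor $A$ on $X$, with $A^2=4t-1$, such that $K_X+lA$ is not very ample for any $l\leq m$.
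\end{thm}

Together the two theorems determine the optimal bound.

\begin{cor}\label{cor:sharp}
Fix $e\geq8$. Consider all normal Gorenstein projective surfaces $X$ with points of multiplicity at most $e$, and all ample Cartier divisors $A$ on them with $A^2\geq5$. The least integer $m_0$ such that $K_X+mA$ is very ample for all these pairs and all $m\geq m_0$ is
$$
m_0=\Big\lfloor\frac e4\Big\rfloor+1 .
$$
\end{cor}

In particular, Fujita's value $m=4$ is valid for every $A$ when $e\leq11$. It is valid for $A^2\geq5$ when $e\leq15$, and it fails for $e=16$.

Canonical surface singularities are double points, so \eqref{Fujita} holds for them. In dimension three even canonical singularities allow no bound.

\begin{thm}\label{th:threefold}
For every integer $m\geq2$ there is a projective rational threefold $X$ with the following properties.

1) $X$ has exactly one singular point, a cyclic quotient singularity of type $\frac1{4m+1}(1,1,-2)$. In particular, $X$ is Gorenstein and canonical.

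2) There is an ample Cartier divisor $A$ on $X$ such that $K_X+lA$ is not very ample for any $l\leq m$.
\end{thm}

Products with projective spaces give Gorenstein canonical examples in every dimension $d\geq3$.

Two questions are left open. If the condition $A^2\geq5$ is dropped from Corollary \ref{cor:sharp}, the optimal bound is $\lfloor e/4\rfloor+1$ or $\lfloor e/4\rfloor+2$, and we do not decide which. Also, our examples rely on points of large embedding dimension, so they say nothing about \eqref{Fujita} for smooth varieties.

\vspace{0.2cm}
\noindent
{\bf 1.4. Organization of the paper.} \S\ref{s:reider} recalls Reider's method on a normal surface in the form we need.

\S\ref{s:local} contains the local result, Proposition \ref{pro:local}, and the proof of Theorem \ref{th:bound}.

\S\ref{s:surface} describes the obstruction coming from a rational curve with many branches. It then proves Theorem \ref{th:surface} and Corollary \ref{cor:sharp}.

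\S\ref{s:threefold} proves Theorem \ref{th:threefold}. The constructions in the last two sections do not use \S\ref{s:reider} or \S\ref{s:local}.

\section{Preliminaries on Reider's method for normal surfaces}\label{s:reider}

{\bf 2.1. Notation.} In this section and the next, $X$ is a normal Gorenstein projective surface. A {\it resolution} is a birational morphism $\pi:Y\to X$ from a smooth projective surface. It is allowed to blow up smooth points of $X$.

Weil divisors on a normal surface are intersected as in Mumford's theory. The pull back $\pi^*\Gamma$ is the $\QQ$-divisor which pushes forward to $\Gamma$ and is orthogonal to all exceptional curves, and $\Gamma\cdot\Gamma'=\pi^*\Gamma\cdot\pi^*\Gamma'$.

Let $T$ be an effective $\pi$-exceptional divisor, possibly zero. Since $\pi_*\omega_Y\subset\omega_X$ and $\omega_X$ is invertible, the formula
\begin{equation}\label{JT}
\pi_*\OO_Y(K_Y-T)=\JJ_T\otimes\omega_X
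\end{equation}
defines an ideal sheaf $\JJ_T$ of finite colength. A line bundle $L$ {\it separates} a finite subscheme $\zeta\subset X$ if $H^0(L)\to H^0(L\otimes\OO_\zeta)$ is onto. It is very ample if and only if it separates all subschemes of length $2$.

We use Bogomolov's theorem, \cite{Bo}, in the following form. If a rank $2$ vector bundle ${\cal E}$ on $Y$ has $c_1^2({\cal E})>4c_2({\cal E})$, then there is an exact sequence
\begin{equation}\label{Bog}
0\longrightarrow\OO_Y(M_1)\longrightarrow{\cal E}\longrightarrow\II_Z(M_2)\longrightarrow0 ,
\end{equation}
where $Z$ is finite, $(M_1-M_2)^2>0$, and $(M_1-M_2)\cdot H>0$ for all ample $H$.

\vspace{0.2cm}
\noindent
{\bf 2.2. The criterion.} The next statement is a version of Reider's theorem which goes back to Sakai, \cite{Sa}; see also \cite{Lan} and \cite{En}. We include its proof.

\begin{pro}\label{pro:reider}
Let $\zeta\subset X$ be a finite subscheme and let $T$ be an effective exceptional divisor on a resolution, with $\JJ_T\subset\II_\zeta$. Put $\delta=-T^2$. Let $N$ be an ample Cartier divisor with $N^2>\delta$. If $K_X+N$ does not separate $\zeta$, then there is a nonzero effective Weil divisor $\Gamma$ on $X$ such that
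$$
N\cdot\Gamma-\Gamma^2\leq\frac\delta4,\qquad 2N\cdot\Gamma<N^2 .
$$
\end{pro}

\begin{pf}
Set $M=\pi^*N-T$. Since $K_X+N$ does not separate $\zeta$, it does not separate the larger finite scheme defined by $\JJ_T$. Therefore
$$
W:=H^1(X,\JJ_T(K_X+N))=H^1(X,\pi_*\OO_Y(K_Y+M))
$$
is nonzero. By the Leray spectral sequence, $W$ is a subspace of $H^1(Y,\OO_Y(K_Y+M))$. By Serre duality we can choose a class
$$
\xi\in H^1(Y,\OO_Y(-M))={\rm Ext}^1(\OO_Y(M),\OO_Y)
$$
which is nonzero as a linear form on $W$. It defines an extension
\begin{equation}\label{ext}
0\longrightarrow\OO_Y\longrightarrow{\cal E}\longrightarrow\OO_Y(M)\longrightarrow0
\end{equation}
with $c_2({\cal E})=0$ and $c_1^2({\cal E})=N^2-\delta>0$. So ${\cal E}$ also fits into a sequence \eqref{Bog}. The divisor $\pi^*N$ is nef and big, and the Hodge index theorem gives
\begin{equation}\label{pos}
(M_1-M_2)\cdot\pi^*N>0 .
\end{equation}

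Since $(M_1+M_2)\cdot\pi^*N=N^2>0$, we have $M_1\cdot\pi^*N>0$. Hence there is no nonzero map $\OO_Y(M_1)\to\OO_Y$, and the composition $\OO_Y(M_1)\to{\cal E}\to\OO_Y(M)$ is nonzero. Let $C$ be its divisor of zeros, so that $M_1\sim M-C$ and $M_2\sim C$. Computing $c_2({\cal E})$ from \eqref{Bog} we get
\begin{equation}\label{c2}
(M-C)\cdot C=-\deg Z\leq0 .
\end{equation}

We claim that $\Gamma:=\pi_*C$ is nonzero. The extension \eqref{ext} splits when pulled back to $\OO_Y(M-C)$. Dually, $\xi$ vanishes on the image of
$$
H^1(Y,\OO_Y(K_Y+M-C))\longrightarrow H^1(Y,\OO_Y(K_Y+M)).
$$
Suppose $\Gamma=0$. Then $\pi_*\OO_Y(K_Y+M-C)$ has finite colength in $\pi_*\OO_Y(K_Y+M)$, so its first cohomology maps onto $W$. The above image then contains $W$, contrary to the choice of $\xi$.

Finally, write $C=\pi^*\Gamma+V$ with $V$ an exceptional $\QQ$-divisor. The intersection form is negative definite on exceptional divisors, so \eqref{c2} gives
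$$
(N-\Gamma)\cdot\Gamma\leq(T+V)\cdot V=\Big(V+\frac T2\Big)^2-\frac{T^2}4\leq\frac\delta4 .
$$
This is the first inequality. The second is \eqref{pos}.
\end{pf}

\begin{cor}\label{cor:reider}
Let $\zeta$, $T$ and $\delta$ be as in Proposition \ref{pro:reider}, and let $A$ be an ample Cartier divisor. Then $K_X+mA$ separates $\zeta$ for every integer $m>\frac\delta4+\frac1{A^2}$.
\end{cor}

\begin{pf}
From $(mA^2-2)^2\geq0$ we obtain $m^2A^2\geq4\big(m-\frac1{A^2}\big)>\delta$. Suppose $\zeta$ is not separated, and apply Proposition \ref{pro:reider} to $N=mA$. The integer $a=A\cdot\Gamma$ satisfies $1\leq a<\frac12mA^2$, and $\Gamma^2\leq a^2/A^2$ by the Hodge index theorem. The function $a\mapsto ma-a^2/A^2$ is increasing on this range. Therefore
$$
m-\frac1{A^2}\leq ma-\frac{a^2}{A^2}\leq N\cdot\Gamma-\Gamma^2\leq\frac\delta4,
$$
a contradiction.
\end{pf}

\section{The local constant of a Gorenstein point}\label{s:local}

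To apply Corollary \ref{cor:reider} we need a divisor $T$ with $\JJ_T\subset\II_\zeta$ and with $-T^2$ as small as possible.

\vspace{0.2cm}
\noindent
{\bf 3.1. The maximal ideal cycle.} Let $x\in X$ be a singular point, with local ring $(R,\mm)$ and multiplicity $e_x\geq2$. Choose the resolution so that $\mm\OO_Y=\OO_Y(-G)$ for an effective divisor $G$ supported on $\pi^{-1}(x)$. Then
$$
-G^2=e_x .
$$
For $j\geq0$ let $J_j\subset R$ be the stalk of $\JJ_{jG}$ at $x$. From the definition \eqref{JT} we have
\begin{equation}\label{mult}
\mm J_j\subset J_{j+1}.
\end{equation}

\begin{pro}\label{pro:local}
1) $J_1\subset\mm$ and $J_2\subset\mm^2$.

2) If $e_x\geq3$, then $J_0\subset\mm$ and $J_1\subset\mm^2$.
\end{pro}

For minimally elliptic points this follows from Laufer's description of the powers of $\mm$ in \cite{Lau}. The first step below is the Koszul argument behind the Brian\c{c}on--Skoda theorem, \cite{LT}. The comparison of adjoint ideals with the intersection of all reductions is a theme of \cite{HS}.

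\begin{pf}
Let $U\subset\mm$ be a vector subspace mapping isomorphically onto $\mm/\mm^2$. Since $x$ is singular, $\dim U\geq3$. The space $U$ generates $\OO_Y(-G)$ along the curve $\pi^{-1}(x)$, and therefore so do two general elements $f,g\in U$.

Put $Q=(f,g)$ and replace $Y$ by $Y\times_X{\rm Spec}\,R$. Then $Q\OO_Y=\mm\OO_Y$, so $Q$ is an $\mm$-primary parameter ideal of multiplicity $e_x$. As $R$ is Gorenstein, $\overline R=R/Q$ is an Artinian Gorenstein ring of length $e_x$.

The pair $f,g$ gives the exact sequence
$$
0\longrightarrow\omega_Y\longrightarrow\omega_Y(-G)^{\oplus2}\longrightarrow\omega_Y(-2G)\longrightarrow0 .
$$
The Grauert--Riemenschneider theorem says that $R^1\pi_*\omega_Y=0$. Hence
\begin{equation}\label{skoda}
J_2=QJ_1 .
\end{equation}
By \eqref{mult} and \eqref{skoda} we have $\mm J_1\subset Q$. In other words, the image of $J_1$ in $\overline R$ lies in the socle. The socle is one-dimensional, so it is contained in every nonzero ideal of $\overline R$.

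Let $\overline\mm$ be the maximal ideal of $\overline R$. It is nonzero because $e_x\geq2$. Thus $J_1\subset\mm$, and then $J_2\subset\mm^2$ by \eqref{skoda}. This proves 1).

Now let $e_x\geq3$. Then $\overline\mm^{\,2}\neq0$, for otherwise the socle would be $\overline\mm$, which has dimension $e_x-1\geq2$. So the socle lies in $\overline\mm^{\,2}$, and
$$
J_1\subset(f,g)+\mm^2 .
$$
This holds for every general pair $f,g$. The image of $J_1$ in $\mm/\mm^2$ therefore lies in a general two-dimensional subspace. Since $\dim\mm/\mm^2\geq3$, the image is zero, that is, $J_1\subset\mm^2$. Finally, \eqref{mult} gives $\mm J_0\subset\mm^2$, so $J_0\neq R$.
\end{pf}

\vspace{0.2cm}
\noindent
{\bf 3.2. Subschemes of length two.} Theorem \ref{th:bound} follows from the following more precise statement.

\begin{pro}\label{pro:length2}
Let $\zeta\subset X$ be a subscheme of length $2$. Set $\delta(\zeta)=e_x$ if $\zeta$ is supported at a single point $x$ of multiplicity $e_x\geq3$, and set $\delta(\zeta)=8$ in all other cases. Then, for $A$ ample and Cartier, $K_X+mA$ separates $\zeta$ for every integer
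$$
m>\frac{\delta(\zeta)}4+\frac1{A^2}.
$$
\end{pro}

\begin{pf}
By Corollary \ref{cor:reider} it is enough to find $T$ with $\JJ_T\subset\II_\zeta$ and $-T^2\leq\delta(\zeta)$.

Over any point $x$ there is a divisor $T_x$ with $\JJ_{T_x}\subset\mm_x$ and $-T_x^2\leq4$:

$\bullet$ if $x$ is smooth, take twice the exceptional curve of the blowing up of $x$;

$\bullet$ if $e_x=2$, take $G$, by Proposition \ref{pro:local}, 1);

$\bullet$ if $e_x\geq3$, take $0$, by Proposition \ref{pro:local}, 2).

\noindent
If $\zeta$ consists of two distinct points $x$ and $y$, then $T=T_x+T_y$ has the required properties.

Now let $\zeta$ be supported at one point $x$. If $x$ is smooth, blow up $x$ and then the infinitely near point determined by $\zeta$. Let $E_1,E_2$ be the total transforms of the two exceptional curves. Then $K_Y=\pi^*K_X+E_1+E_2$ over a neighbourhood of $x$, and $\pi_*\OO_Y(-E_1-E_2)=\II_\zeta$. So we take $T=2(E_1+E_2)$, which has $-T^2=8$.

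If $x$ is singular we use Proposition \ref{pro:local} and the inclusion $\mm_x^2\subset\II_\zeta$. For $e_x=2$ we take $T=2G$, which has $-T^2=8$. For $e_x\geq3$ we take $T=G$, which has $-T^2=e_x$.
\end{pf}

\section{Surfaces with a simple elliptic point}\label{s:surface}

{\bf 4.1. The obstruction.} Let $Y$ be a smooth projective surface and let $D\subset Y$ be a smooth irreducible curve of genus $0$ or $1$, with $D^2=-n\leq-3$. By Grauert's criterion, \cite{Gr}, there is a contraction
$$
\pi:Y\longrightarrow S
$$
of $D$ to a point $x$ of a normal compact complex surface $S$. Write $\mm=\pi_*\OO_Y(-D)$ for the ideal sheaf of $x$.

\begin{lem}\label{lem:contract}
1) A line bundle on $Y$ which is trivial on $D$ is the pull back of a line bundle on $S$.

2) The map $\mm\to H^0(\OO_D(-D))$ is onto, and $x$ has multiplicity $n$.
\end{lem}

\begin{pf}
Let ${\cal L}$ be trivial on $D$. We have $H^1(\OO_D(-iD))=0$ for all $i\geq1$. By the theorem on formal functions, $R^1\pi_*{\cal L}(-jD)=0$ for all $j\geq1$.

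For $j=1$ this says that a trivializing section of ${\cal L}|_D$ extends to a neighbourhood of $D$, which proves 1). For $j=2$ and ${\cal L}=\OO_Y$ it gives the surjectivity in 2). Since $\OO_D(-D)$ is globally generated, it follows that $\mm\OO_Y=\OO_Y(-D)$. So the multiplicity is $-D^2$.
\end{pf}

\begin{lem}\label{lem:obstruction}
Let $C\subset Y$ be a smooth rational curve meeting $D$ transversally in $k$ points, where $1\leq k<n$. If $L$ is a very ample line bundle on $S$, then
$$
\pi^*L\cdot C\geq2k-1 .
$$
\end{lem}

\begin{pf}
Put $Z=C\cap D$. Since $k<n$ and $D$ has genus at most $1$, the restriction $H^0(\OO_D(-D))\to H^0(\OO_Z(-D))$ is onto. By Lemma \ref{lem:contract} we get a surjection $\mm/\mm^2\to H^0(\OO_Z(-D))$.

As $L$ is very ample, $H^0(\mm\otimes L)$ maps onto $(\mm/\mm^2)\otimes L$. It therefore maps onto the $k$-dimensional space $H^0(\OO_Z(\pi^*L-D))$. This last map factors through $H^0(\OO_C(\pi^*L-D))$. So a line bundle of degree $\pi^*L\cdot C-k$ on $\PP^1$ has at least $k$ independent sections, which is the assertion.
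\end{pf}

The image of $C$ in $S$ has arithmetic genus $k-1$. The number $2k-1$ is thus the bound $2p_a+1$ which appears in the curve embedding theorem of \cite{CFHR}.

\vspace{0.2cm}
\noindent
{\bf 4.2. The construction.} Fix $m\geq2$. On $\PP^1\times\PP^1$ take smooth curves $D_0$ and $C_0$, of bidegrees $(2,2)$ and $(1,m-1)$, which meet transversally. The first is elliptic, the second is rational, and
$$
D_0^2=8,\qquad C_0^2=2m-2,\qquad C_0\cdot D_0=2m .
$$
We choose two sets of points.

\vspace{0.1cm}
$\bullet$ The line bundle $\OO_{D_0}(D_0+2C_0)$ has degree $4m+8$, so it is very ample. Let $p_1+\cdots+p_{4m+8}$ be a reduced divisor of its linear system which is disjoint from $C_0$.

$\bullet$ Once the $p_i$ are fixed, let $q_1,\dots,q_{3m-2}$ be very general points of $C_0$.

\vspace{0.1cm}
\noindent
Let $Y$ be the blowing up of all these points. Let $F_j$ be the exceptional curve over $q_j$, and let $D$ and $C$ be the strict transforms of $D_0$ and $C_0$. Then
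\begin{equation}\label{numbers}
D^2=-4m,\qquad C^2=-m,\qquad C\cdot D=2m,\qquad K_Y+D\sim\sum_{j=1}^{3m-2}F_j .
\end{equation}
Put $P=D+2C$. By \eqref{numbers} and the choice of the $p_i$,
\begin{equation}\label{P}
P\cdot C=0,\qquad \OO_D(P)\cong\OO_D .
\end{equation}

\begin{lem}\label{lem:meets}
Every irreducible curve on $Y$ meets $D\cup C$.
\end{lem}

\begin{pf}
Suppose $\Gamma$ is disjoint from $D\cup C$. Then it is not exceptional, so it is the strict transform of a curve $\Gamma_0$. Let $a_i$ and $b_j$ be the multiplicities of $\Gamma_0$ at $p_i$ and $q_j$. We have $\sum b_j=\Gamma_0\cdot C_0>0$.

The curve $D\cup C$ maps isomorphically onto the nodal curve $\Sigma=D_0\cup C_0$, and $\OO_Y(\Gamma)$ is trivial on it. Hence
\begin{equation}\label{relation}
\OO_\Sigma\Big(\sum b_jq_j\Big)\cong\OO_\Sigma\Big(\Gamma_0-\sum a_ip_i\Big).
\end{equation}
The right hand side belongs to a countable set of line bundles which does not depend on the $q_j$. So it is enough to check that, for a fixed nonzero vector $(b_j)$, the tuples $(q_j)$ giving a fixed line bundle on the left lie in a hypersurface.

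Choose a coordinate $z$ on $C_0$ for which $0$ and $\infty$ are points of $C_0\cap D_0$. Suppose $(q_j)$ and $(q_j')$ give the same line bundle. Then there is a rational function on $\Sigma$ which is a nonzero constant on $D_0$ and equals
$$
\prod_j\Big(\frac{z-z(q_j)}{z-z(q_j')}\Big)^{b_j}
$$
on $C_0$. Its values at $0$ and $\infty$ agree, so $\prod z(q_j)^{b_j}=\prod z(q_j')^{b_j}$. This is the required hypersurface. Hence no relation \eqref{relation} holds for very general $q_j$.
\end{pf}

\vspace{0.2cm}
\noindent
{\bf 4.3. Proof of Theorem \ref{th:surface}.} Let $\pi:Y\to X$ be the contraction of $D$. The only singular point of $X$ is simple elliptic, and it has multiplicity $4m$ by Lemma \ref{lem:contract}. By \eqref{numbers}, the divisor $K_Y+D$ is trivial near $D$. So $X$ is Gorenstein and $\pi^*K_X=K_Y+D$.

For $t\geq1$ put
$$
\widetilde A=F_1+tP .
$$
This way of obtaining a polarization of degree one on a very singular curve is borrowed from Miranda's examples of small Seshadri constants, see \cite[\S5.2]{Laz}. By \eqref{P} the divisor $\widetilde A$ is trivial on $D$, so $\widetilde A=\pi^*A$ for a line bundle $A$ on $X$. We have
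$$
\widetilde A\cdot C=1,\qquad\widetilde A\cdot F_1=2t-1,\qquad\widetilde A^2=4t-1 .
$$
An irreducible curve $\Gamma$ other than $D$, $C$ and $F_1$ has $\widetilde A\cdot\Gamma\geq tP\cdot\Gamma>0$, by Lemma \ref{lem:meets}.

Thus $A^2>0$ and $A$ has positive degree on every curve of $X$. The Nakai--Moishezon criterion holds for proper algebraic spaces, \cite[Theorem 3.11]{Ko}, and so for the Moishezon surface $X$. Hence $X$ is projective and $A$ is ample.

By \eqref{numbers}, for $l\leq m$ we have
$$
\pi^*(K_X+lA)\cdot C=3m-2+l\leq4m-2 .
$$
Lemma \ref{lem:obstruction}, with $k=2m$ and $n=4m$, shows that $K_X+lA$ is not very ample. $\Box$

\begin{rem}
{\rm The curve $\Gamma=\pi(C)$ has $\Gamma^2=0$ and $A\cdot\Gamma=1$. For $N=mA$ and $\delta=4m$ it gives equality in the first inequality of Proposition \ref{pro:reider}.

Moreover, let $3\leq l\leq m$. By Proposition \ref{pro:length2}, the system $|K_X+lA|$ defines an injective morphism which is an embedding away from the singular point. Only tangent vectors at that point fail to be separated.}
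\end{rem}

\noindent
{\bf 4.4. Proof of Corollary \ref{cor:sharp}.} If $A^2\geq5$, then
$$
\Big\lfloor\frac e4\Big\rfloor+1\geq\frac e4+\frac14>\frac e4+\frac1{A^2},
$$
so Theorem \ref{th:bound} gives $m_0\leq\lfloor e/4\rfloor+1$. Theorem \ref{th:surface}, with $m=\lfloor e/4\rfloor$ and $t=2$, gives the opposite inequality. $\Box$

\section{Threefolds with a cyclic quotient point}\label{s:threefold}

We repeat the construction with a rational curve in the role of $D$. The resulting surface is not Gorenstein, but it embeds in a Gorenstein threefold.

\vspace{0.2cm}
\noindent
{\bf 5.1. The surface.} Fix $m\geq2$ and put $n=4m+1$. On $\PP^1\times\PP^1$ take smooth curves $D_0$ and $C_0$, of bidegrees $(1,1)$ and $(1,2m-1)$, which meet transversally. Both are rational. Blow up $n+2$ distinct points of $D_0\setminus C_0$ and $5m-2$ distinct points of $C_0\setminus D_0$. On the resulting surface $Y$ the strict transforms satisfy
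$$
D^2=-n,\qquad C^2=-m,\qquad C\cdot D=2m .
$$
Let $E$ be one of the exceptional curves meeting $D$, and let $F$ be one of those meeting $C$.

Let $\pi:Y\to S$ be the contraction of $D$. The point $x=\pi(D)$ is a quotient singularity of type $\frac1n(1,1)$, and $S$ is projective by \cite{Ar}. For every Weil divisor $\Gamma$ on $S$, the divisor $n\Gamma$ is Cartier. We write $\overline C,\overline E,\overline F$ for the images of $C,E,F$ in $S$. From $\pi^*\overline C=C+\frac{2m}nD$ we obtain
$$
\overline C^{\,2}=-\frac mn,\qquad\overline E\cdot\overline C=\frac{2m}n,\qquad\overline F\cdot\overline C=1 .
$$

\begin{lem}\label{lem:divisors}
There are an ample Cartier divisor $A_S$ and an ample Weil divisor $B$ on $S$ with the following properties.

1) $M:=K_S+B$ is Cartier.

2) $M+lA_S$ is not very ample for any $l\leq m$.
\end{lem}

\begin{pf}
Let $H$ be an ample Cartier divisor on $S$ and put
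$$
P=mH+n(H\cdot\overline C)\,\overline C .
$$
This divisor is Cartier, and $P\cdot\overline C=0$.

Let $B_0$ be any Weil divisor with $B_0\cdot\overline C>0$. For large $t$, the divisor $B_0+tP$ is the sum of the ample divisor $B_0+tmH$ and a positive multiple of $\overline C$. It has positive degree on $\overline C$, hence on every curve, and its square is positive. So it is ample. In particular, for large $t$ the divisors
$$
A_S=\overline F+tP,\qquad B=2\overline E+tP
$$
are ample. The first is Cartier because $x\notin\overline F$.

The divisor $K_Y+D+2E$ has degree $0$ on $D\cong\PP^1$. By Lemma \ref{lem:contract} it is the pull back of a Cartier divisor, namely $K_S+2\overline E$. This proves 1). It also gives
$$
M\cdot\overline C=(K_Y+D+2E)\cdot C=(m-2)+2m=3m-2 .
$$
Since $A_S\cdot\overline C=1$, we have $(M+lA_S)\cdot\overline C\leq4m-2$ for $l\leq m$. Now 2) follows from Lemma \ref{lem:obstruction} with $k=2m$.
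\end{pf}

\vspace{0.2cm}
\noindent
{\bf 5.2. The threefold.} Consider the varieties
$$
X^\circ={\rm Spec}_S\bigoplus_{i\geq0}\OO_S(iB)\ \subset\
X'={\rm Proj}_S\bigoplus_{j\geq0}\Big(\bigoplus_{i=0}^j\OO_S(iB)\Big)
$$
and the projection $p:X'\to S$. Over $S\setminus\{x\}$ they are the total space of the line bundle $\OO_S(-B)$ and its completion to a $\PP^1$-bundle. The zero section $S_0\subset X^\circ$ is a closed subvariety isomorphic to $S$. It is disjoint from the section at infinity $S_\infty=X'\setminus X^\circ$.

The fibre $p^{-1}(x)$ has codimension $2$ in the normal variety $X'$. Therefore the usual formulas for a line bundle and its completion extend across this fibre:
\begin{equation}\label{formulas}
K_{X^\circ}\sim p^*(K_S+B)=p^*M,\qquad nS_\infty\sim nS_0+p^*(nB).
\end{equation}

To find the singularities, write a neighbourhood of $x$ as $U/\mu_n$, where $U$ is a ball in $\CC^2$. Near $x$ we have $B\sim-K_S$, because $M$ is Cartier. So over this neighbourhood $X^\circ$ is the quotient by $\mu_n$ of the total space of the canonical bundle of $U$. That is, $X'$ is locally $(U\times\PP^1)/\mu_n$, with the action
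$$
\varepsilon\cdot(u,v,w)=(\varepsilon u,\ \varepsilon v,\ \varepsilon^{-2}w).
$$
Since $n$ is odd, the action is free outside the points $(0,0,0)$ and $(0,0,\infty)$. Thus $X'$ has exactly two singular points, $x_0\in S_0$ and $x_\infty\in S_\infty$. The point $x_0$ has type $\frac1n(1,1,-2)$. It is a quotient by a subgroup of $SL_3(\CC)$, so it is Gorenstein and canonical.

Let
$$
\rho:X\longrightarrow X'
$$
be a resolution of the point $x_\infty$ alone, obtained by blowing up an ideal cosupported at that point. There is a Cartier divisor $G$ supported on $\rho^{-1}(x_\infty)$ such that $-G$ is $\rho$-ample. The threefold $X$ is projective and rational, it contains $X^\circ$, and its only singular point is $x_0$. This is part 1) of Theorem \ref{th:threefold}.

\vspace{0.2cm}
\noindent
{\bf 5.3. The polarization.}

\begin{lem}\label{lem:polarization}
There is an ample Cartier divisor $A$ on $X$ with $A|_{S_0}\sim A_S$.
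\end{lem}

\begin{pf}
Let $r$ be a multiple of $n$ such that $rB$ is very ample. By \eqref{formulas}, the linear system $|rS_\infty|$ contains the divisor $rS_\infty$ and all members of $rS_0+p^*|rB|$. So it is base point free and defines a morphism $\psi:X'\to\PP^N$.

The morphism $\psi$ maps $S_0$ to a point. For an irreducible curve $\Gamma\not\subset S_0$ we have
$$
S_\infty\cdot\Gamma=S_0\cdot\Gamma+B\cdot p_*\Gamma>0 ,
$$
because $B$ is ample and every fibre of $p$ is irreducible and meets $S_0$. Hence $\psi$ contracts no such curve.

It follows that the connected components of positive dimension of the fibres of $\psi\circ\rho$ are $S_0$ and $\rho^{-1}(x_\infty)$. The divisor $\rho^*p^*A_S-G$ restricts to $A_S$ on the first and to $-G$ on the second. So it is ample relative to $\psi\circ\rho$, and
$$
A=\rho^*p^*A_S-G+s\,\rho^*(rS_\infty)
$$
is ample for large $s$. Both $G$ and $\rho^*(rS_\infty)$ are disjoint from $S_0$, so $A|_{S_0}\sim A_S$.
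\end{pf}

By \eqref{formulas} and Lemma \ref{lem:polarization},
$$
(K_X+lA)|_{S_0}\sim M+lA_S .
$$
By Lemma \ref{lem:divisors} the right hand side is not very ample for $l\leq m$. Hence neither is $K_X+lA$, and Theorem \ref{th:threefold} is proved. $\Box$

\begin{rem}
{\rm For $d>3$, polarize $X\times\PP^{d-3}$ by $A\boxtimes\OO(1)$. Its adjoint bundles restrict to $K_X+lA$ on a slice $X\times\{{\rm pt}\}$. So in no dimension $d\geq3$ is there a uniform bound for very ampleness on Gorenstein canonical varieties.}
\end{rem}

\end{document}
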